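\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\ot}{\otimes}
\newcommand{\lbr}{[\hspace{-1.5pt}[}
\newcommand{\rbr}{]\hspace{-1.5pt}]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-algebraic cobordism classes on classifying spaces]{Non-algebraic classes in the complex cobordism of classifying spaces}
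\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F43, 14C25, 55N22, 55R40}
\keywords{equivariant cobordism, classifying space, cycle map, unramified cohomology, formal group law}

\begin{abstract}
We prove that the algebraic cobordism of the classifying space of a complex linear algebraic group need not map onto the even part of its complex cobordism. For every prime $p$ this happens for a finite $p$-group, and for a connected semisimple group with simple factors of type $A_{p-1}$. For the same groups, Totaro's refined cycle map is not surjective in even degrees.
\end{abstract}

\maketitle
\tableofcontents

In \cite{CZZ}, Calm\`es, Zainoulline and Zhong attached to a semisimple group $G$ and a formal group law $F$ a ring $\mathbf{D}_F^\star$, which computes the $T$-equivariant oriented cohomology of the flag variety $G/B$ (see \cite{CZZ2}). When the torsion index of $G$ is invertible and $2$ is regular, they obtained an isomorphism
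\[
S\ot_{S^W}S\overset{\simeq}\longrightarrow \mathbf{D}_F^\star,
\]
where $S$ is the formal group algebra of the maximal torus $T$ and $W$ is the Weyl group. Their model depends on a cohomology theory only through its formal group law. It therefore gives the same answer for algebraic cobordism $\Omega$ and for complex cobordism $MU$; compare \cite{KiKr}.

The ring $S^W$ stands in here for the $G$-equivariant coefficient ring, that is, the cohomology of the classifying space $BG$. At torsion primes no such model of this ring is available, and the basic question is whether the algebraic and the topological theory still agree. For any complex linear algebraic group $G$ there are comparison maps
\begin{equation}\label{cl_eq}
\Omega^i(BG)\longrightarrow MU^{2i}(BG)
\quad\text{and}\quad
CH^i(BG)\longrightarrow \big(MU^*(BG)\ot_\LL\Z\big)^{2i}, \tag{$\star$}
\end{equation}
where $\LL$ is the Lazard ring. The second is Totaro's refined cycle map \cite{To97}, \cite{To99}. It is bijective for $i\le 2$ and surjective after inverting $(i-1)!$. The first is a rational isomorphism \cite{Kr12}. Both are bijective for finite abelian groups and for many classical groups \cite{To99}, \cite{De09}.

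Totaro conjectured that the second map is a $p$-local isomorphism whenever $MU^*(BG)_{(p)}$ is concentrated in even degrees. He included this hypothesis because Kriz \cite{Kz97} had found a finite group with Morava $K$-theory in odd degrees. Odd classes do not by themselves contradict the bijectivity of the maps \eqref{cl_eq}, whose targets are even. Yagita conjectured that algebraic and complex cobordism agree on $BG$ for all $G$ \cite[\S12]{Ya05}; see also \cite[\S4]{Ya19} for the unconditional statement about the second map. Our main result (see Corollary~\ref{finite_cor} and Theorem~\ref{main_theo}) disproves both unconditional statements in even degrees.

\medskip
\noindent
{\bf Theorem.}
Let $p$ be a prime. There is a finite $p$-group $G$ of nilpotency class two, and there is a connected semisimple group $G=(SL_p)^r/\Delta$ with $\Delta$ central, for which each of the maps \eqref{cl_eq} fails to be surjective for some $i$, even after localization at $p$.

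\medskip

The failure is large. An algebraic class of degree $2i$ is supported in codimension $i$. We find a number $d$, depending only on $p$, and classes of arbitrarily large even degree on classifying spaces of $p$-groups which are not supported in codimension $d+1$ (Corollary~\ref{finite_cor}). We do not decide Totaro's conjecture in its conditional form; see Remark~\ref{limits_rem}.

Non-algebraic classes on classifying spaces go back to Atiyah and Hirzebruch \cite{AH62}. Further examples, in ordinary cohomology and in the Brown--Peterson tower, are due to Pirutka--Yagita \cite{PY15}, Quick \cite{Qu19} and Kameko \cite{Ka17}, among others. Those classes are non-algebraic because they do not lift to $MU$. On projective varieties, non-algebraic classes which do lift can be produced by degeneration, as in Koll\'ar's examples (see \cite{SV05}). To our knowledge, no such class of even degree was known on a classifying space.

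The proof plays two properties of a class $w\in H^2(B\Gamma;\F_p)$ against each other. If $w$ is unramified, then all its external powers lift to one fixed finite $MU$-module. For a suitable finite group $\Gamma$, all these powers are also nonzero at the generic point. We show that the two properties cannot hold together if all even cobordism classes of $p$-groups are algebraic. We then pass to semisimple groups by realizing our finite groups as factors of centralizers.

Several ideas come from earlier work. Unramified Brauer classes of finite groups are due to Saltman \cite{Sa84} and Bogomolov \cite{Bo88}, and Bogomolov and Tschinkel \cite{BT17} obtained unramified classes of finite groups from function fields. Totaro \cite{To16} used such classes to show that $CH^*(BG)$ can grow under field extensions; this is the closest precedent for our result. Detecting symbols by differential forms in characteristic $p$ is the method of \cite{BK86} and \cite{BE96}; see also \cite{FKW}. Products with a generically nonzero class give counterexamples to the integral Hodge conjecture in \cite{BO20} and \cite{CT19}. Lemma~\ref{ghost_lem} is a form of the ghost lemma (see \cite{Ch98}), and section~\ref{sec:central} adapts the localization at Euler classes familiar from \cite{HKR}.

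Section~\ref{sec:BG} reformulates the surjectivity of \eqref{cl_eq} in terms of torsors. In section~\ref{sec:heis} we construct two finite groups with unramified classes, and in section~\ref{sec:koszul} we lift these classes to finite $MU$-modules. Section~\ref{sec:finite} contains the main argument and proves the theorem for finite groups. Sections~\ref{sec:central} and~\ref{sec:semisimple} treat semisimple groups. The appendix supplies a lemma on power series.

\section{Cobordism of classifying spaces}\label{sec:BG}

We fix notation, following \cite{To99} and \cite{LM07}, and introduce the property of a group that we are going to disprove (Definition~\ref{palg_defi}).

\medskip

A prime $p$ and a primitive $p$-th root of unity $\zeta$ are fixed throughout. By a \emph{variety} we mean a smooth irreducible quasi-projective complex variety. We identify it with its space of complex points, which has the homotopy type of a finite complex. Open subsets of varieties are Zariski open. Ordinary (co)homology has coefficients in $\F_p$ unless others are indicated. We write $\LL=MU^*(pt)=\Z[x_1,x_2,\ldots]$, with $x_i$ of degree $-2i$.

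Let $G$ be a complex reductive group, possibly finite. A $G$-torsor over a variety $X$ gives a map $X\to BG$, and we denote the pull-back of a class $\alpha$ by $\alpha|_X$. Choose a compatible system of varieties $B_j=V_j^\circ/G$, where $V_j^\circ$ is an open subset of a representation $V_j$, on which $G$ acts freely and whose complement has codimension greater than $j$. The homotopy fibre $V_j^\circ$ of $B_j\to BG$ is $2j$-connected. The maps \eqref{cl_eq} are the inverse limits of the corresponding maps for the $B_j$; see \cite{Kr12} and \cite[\S2]{To99}. The second map sends a subvariety to the cobordism class of a resolution.

\begin{lem}\label{approx_lem}
Let $X$ be a variety with a $G$-torsor. For $j$ large, the map $X\to BG$ lifts to a continuous map $f\colon X\to B_j$ such that
\begin{enumerate}
\item \label{image_item} $f^*MU^*(B_j)=MU^*(BG)|_X$;
\item \label{alg_item} $f^*$ sends the image of $\Omega^*(B_j)$ into the image of $\Omega^*(X)$.
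\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal E$ be the torsor and put $X'=(\mathcal E\times V_j^\circ)/G$. For $j\ge\dim X$ the bundle $X'\to X$ has a continuous section, unique up to homotopy. Let $f$ be its composite with the morphism $X'\to B_j$. Since $X'$ is open in a vector bundle over $X$, the pull-back $\Omega^*(X)\to\Omega^*(X')$ is onto. This gives \eqref{alg_item}.

The map $X\to BG$ factors through a skeleton $BG^{(n)}$. By a theorem of Landweber (see \cite[Lemma~2.2]{To99}), there is $n'\ge n$ such that $MU^*(BG)$ and $MU^*(BG^{(n')})$ have the same image in $MU^*(BG^{(n)})$. For large $j$, the map $f$ factors up to homotopy as $X\to BG^{(n)}\subset BG^{(n')}\to B_j$, and \eqref{image_item} follows.
\end{proof}

Let $E$ be the $p$-completion of the spectrum $MU$, so that $E^*(X)=MU^*(X)\ot\Z_p$ for a variety $X$. Let $\Alg(X)\subseteq E^{2*}(X)$ be the $\Z_p$-span of the image of $\Omega^*(X)$. It is a graded subring. In degree $2i$ it is spanned by the classes of projective morphisms $X'\to X$, where $X'$ is a variety of dimension $\dim X-i$.

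\begin{defi}\label{palg_defi}
The group $G$ is \emph{$p$-algebraic} if, for every variety $X$ with a $G$-torsor, the image of $MU^{2*}(BG)$ in $E^{2*}(X)$ lies in $\Alg(X)$.
\end{defi}

\begin{rem}\label{retract_rem}
By Lemma~\ref{approx_lem}\eqref{image_item}, one may replace $MU^{2*}(BG)$ by $E^{2*}(BG)$ in this definition. A direct factor of a $p$-algebraic group is $p$-algebraic, since its classes and its torsors both extend to the product.
\end{rem}

\begin{lem}\label{criterion_lem}
If one of the maps \eqref{cl_eq}, tensored with $\Z_{(p)}$, is surjective for all $i$, then $G$ is $p$-algebraic.
\end{lem}

\begin{proof}
In either case $\alpha|_{B_j}\in\Alg(B_j)+\LL^{<0}\cdot E^{2*}(B_j)$ for all $\alpha\in MU^{2*}(BG)$ and all $j$. Given $X$ with a $G$-torsor, let $I$ be the $\Z_p$-span of $MU^{2*}(BG)|_X$. Lemma~\ref{approx_lem} gives $I\subseteq\Alg(X)+\LL^{<0}\cdot I$. As $I$ vanishes in large degrees, descending induction on the degree shows that $I\subseteq\Alg(X)$.
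\end{proof}

\section{Heisenberg groups and unramified classes}\label{sec:heis}

Our finite groups will be products of copies of two groups, which we now construct. The first has an unramified class whose external powers are all generically nonzero (Proposition~\ref{Gamma1_prop}). The second will provide a class of odd degree (Proposition~\ref{Gamma0_prop}).

\medskip

\begin{defi}
Let $P$ and $Q$ be finite-dimensional $\F_p$-vector spaces and let $N\subseteq P\ot Q$ be a subspace. The \emph{Heisenberg group} $\Gamma(P,Q,N)$ is the set $P\times Q\times (P\ot Q)/N$ with the product
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+a\ot b').
\]
For a linear form $\ell$ on $P\ot Q$, let $w_\ell\in H^2(B\Gamma(P,Q,N))$ be the class of the cocycle $\ell(a\ot b')$.
\end{defi}

A product of Heisenberg groups is again one: take the direct sums of the spaces $P$ and of the spaces $Q$, and put the mixed tensors into $N$.

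For a finite group $\Gamma$, we call a class $w\in H^2(B\Gamma)$ \emph{unramified} if it pulls back to zero along every homomorphism $\Z^2\to\Gamma$.

\begin{lem}\label{ranktwo_lem}
If $\ell$ vanishes on all tensors of rank at most $2$ that lie in $N$, then $w_\ell$ is unramified.
\end{lem}

\begin{proof}
The elements $(a,b,c)$ and $(a',b',c')$ commute if and only if $a\ot b'-a'\ot b\in N$. The value of $w_\ell$ on the corresponding torus is $\ell(a\ot b'-a'\ot b)$.
\end{proof}

We will use two known theorems on fields. The first is the norm residue theorem \cite{Vo11}: for a variety $X$ with function field $F$, the Galois symbol is an isomorphism
\begin{equation}\label{norm_eq}
K^M_m(F)/p\overset{\simeq}\longrightarrow H^m(F)=\varinjlim H^m(X'),
\end{equation}
where $X'$ runs over the nonempty open subsets of $X$. The second comes from the theory of rigid elements \cite{AEJ}. We take it from the main theorem on C-pairs in \cite[\S3]{Tp17}, in the case of coefficients $\Z/p$. The valuation in it may have any rank and need not be trivial on a given subfield.

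\begin{theo}\label{valuation_theo}
Let $F$ be a field and let $\phi\colon F^\times\to\F_p^2$ be a homomorphism with $\phi(-1)=0$. Assume that $\phi(f)$ and $\phi(1-f)$ are linearly dependent for all $f\ne0,1$. Then $F$ has a valuation $v$ such that $\phi(\mathcal O_v^\times)$ has dimension at most one.
\end{theo}

\begin{prop}\label{Gamma1_prop}
There are a Heisenberg group $\Gamma_1$, an unramified class $w_1\in H^2(B\Gamma_1)$, and a surface $U$ with a $\Gamma_1$-torsor, such that for every $k\ge1$ the external power $w_1^{\times k}$ is nonzero on every nonempty open subset of $U^k$.
\end{prop}

\begin{proof}
Let $F$ be a field generated over the rational function field $\C(s_1,s_2)$ by elements $y_i,y_i'$ satisfying
\begin{equation}\label{AS_eq}
y_i^p-y_i=s_i,\qquad (y_i')^p-y_i'=s_i^{-1}\qquad(i=1,2).
\end{equation}

\smallskip
\noindent{\bf 1.}
For every valuation $v$ of $F$ we have $s_i\in\mathcal O_v^\times\cdot F^{\times p}$. Indeed, if $v(s_i)<0$ then $v(s_i)=p\,v(y_i)$, and if $v(s_i)>0$ then $v(s_i)=-p\,v(y_i')$.

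\smallskip
\noindent{\bf 2.}
Let $V$ be a finite-dimensional subspace of $H^1(F)=F^\times/F^{\times p}$ containing $s_1$ and $s_2$, and let $R_V$ be the kernel of the cup product $V\ot V\to H^2(F)$. Let $\mathcal B_V$ be the finite set of bilinear forms $b$ on $V$ of rank at most $2$ which vanish on $R_V$ and satisfy $b(s_1,s_2)\ne0$. Such forms are alternating, because $(f)\cup(f)=(f)\cup(-1)=0$.

We claim that some $\mathcal B_V$ is empty. Otherwise their inverse limit is nonempty. We then get an alternating form $b$ of rank $2$ on $F^\times/F^{\times p}$, with $b(f,1-f)=0$ for all $f\neq0,1$ and $b(s_1,s_2)\ne0$. Dividing by its radical gives a homomorphism $\phi$ as in Theorem~\ref{valuation_theo}, for which $\phi(s_1)$ and $\phi(s_2)$ are independent. By step~1 both lie in $\phi(\mathcal O_v^\times)$ for every $v$. This contradicts the theorem.

\smallskip
\noindent{\bf 3.}
Fix $V$ with $\mathcal B_V$ empty, and put $\Gamma_1=\Gamma(V^\vee,V^\vee,R_V^\perp)$. Let $\ell$ be the evaluation of bilinear forms at $(s_1,s_2)$ and let $w_1=w_\ell$. This class is unramified by Lemma~\ref{ranktwo_lem}.

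The inclusion $V\subset H^1(F)$ defines a homomorphism $\gamma\colon\Gal(\bar F/F)\to V^\vee$. The obstruction to lifting $(\gamma,\gamma)$ to $\Gamma_1$ lies in $H^2(F,R_V^\vee)=\Hom(R_V,H^2(F))$. It is given by the cup product, so it is zero. We obtain a $\Gamma_1$-torsor over $F$ on which $w_1$ takes the value $(s_1)\cup(s_2)$. It extends to a variety $U$ with function field $F$.

\smallskip
\noindent{\bf 4.}
The function field $F_k$ of $U^k$ is generated over $\C(s_1,\ldots,s_{2k})$ by solutions of \eqref{AS_eq} for $i=1,\ldots,2k$. By \eqref{norm_eq}, it remains to show that $\{s_1,\ldots,s_{2k}\}\ne0$ in $K^M_{2k}(F_k)/p$.

Choose a valuation $v$ of $\C$ with residue field $\kappa$ of characteristic $p$. Its Gauss extension to $\C(s_1,\ldots,s_{2k})$ has residue field the rational function field $\kappa(\bar s_1,\ldots,\bar s_{2k})$. Let $F'$ be the strict henselization. Its value group is $v(\C^\times)$, and its residue field $\kappa'$ is a separable closure of $\kappa(\bar s_1,\ldots,\bar s_{2k})$. The polynomials in \eqref{AS_eq} have separable reduction, so they split in $F'$ and $F_k$ embeds in $F'$.

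For $f\in F'^\times$ choose $c\in\C^\times$ with $v(c)=v(f)$, and put
\[
\delta(f)=\dlog\overline{f/c}\in\Omega^1_{\kappa'/\kappa},
\]
the module of K\"ahler differentials. This does not depend on $c$, and $\delta$ is a homomorphism. We check that $\delta(f)\wedge\delta(1-f)=0$. If $v(f)>0$ or $v(1-f)>0$, one factor vanishes. If $v(f)<0$, the factors are equal. In the remaining case both are multiples of $d\bar f$. Thus $\delta$ induces a homomorphism $K^M_{2k}(F')/p\to\Omega^{2k}_{\kappa'/\kappa}$. It sends our symbol to $\dlog\bar s_1\wedge\cdots\wedge\dlog\bar s_{2k}$, which is nonzero.
\end{proof}

\begin{prop}\label{Gamma0_prop}
There are a Heisenberg group $\Gamma_0$, an unramified class $w_0\in H^2(B\Gamma_0)$ and a class $\lambda_0\in H_2(B\Gamma_0;\Z)$ with $p\lambda_0=0$ and $\langle w_0,\lambda_0\rangle\ne0$.
\end{prop}

\begin{proof}
Let $\F=\F_{p^2}$ and $P=Q=\F^3$, with standard bases $e_i$ and $f_i$ over $\F$. Let $N$ be the kernel of the surjection
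\[
P\ot_{\F_p}Q\longrightarrow D=\mathrm{Mat}_3(\F)/\F\cdot 1,\qquad a\ot b\mapsto(a_ib_j)_{i,j},
\]
and put $\Gamma_0=\Gamma(P,Q,N)$. Choose an $\F_p$-linear map $\tau\colon\F\to\F_p$ with $\tau(1)=1$, and set $\ell(a\ot b)=\tau(a_1b_1)$ and $w_0=w_\ell$. A tensor of rank at most $2$ in $N$ gives a scalar $3\times3$ matrix of rank at most $2$, hence the zero matrix. So $w_0$ is unramified by Lemma~\ref{ranktwo_lem}.

The commutator subgroup of $\Gamma_0$ is $D$. Ganea's exact sequence \cite{Ga68} for the central extension $D\to\Gamma_0\to P\oplus Q$ reads
\[
(P\oplus Q)\ot D\longrightarrow H_2(B\Gamma_0;\Z)\longrightarrow\Lambda^2(P\oplus Q)\longrightarrow D,
\]
where the last map is the commutator. The element $\sum_i e_i\wedge f_i$ maps to zero in $D$, so it lifts to a class $\lambda$, and $\langle w_0,\lambda\rangle=\pm1$.

The group $\F^\times$ acts on $\Gamma_0$ by $\xi\cdot(a,b,c)=(\xi a,\xi^{-1}b,c)$ and fixes $w_0$. Put $\lambda_0=\sum_{\xi}\xi_*\lambda$. Then $\langle w_0,\lambda_0\rangle=\pm(p^2-1)\ne0$. The class $p\lambda_0$ is invariant and comes from $(P\oplus Q)\ot D$. This space has no nonzero invariants, and neither do its quotients, since $|\F^\times|$ is prime to $p$. Hence $p\lambda_0=0$.
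\end{proof}

\section{Koszul quotients of complex cobordism}\label{sec:koszul}

Here we show that unramified classes lift to a finite $MU$-module (Proposition~\ref{lift_prop}). The cell structure of this module then gives the vanishing statement on which the main argument rests (Lemma~\ref{ghost_lem}).

\medskip

We work in the homotopy category of $MU$-modules \cite{EKMM}. For $n\ge0$ put
\[
K_n=MU/p\wedge_{MU}MU/x_1\wedge_{MU}\cdots\wedge_{MU}MU/x_n,
\]
so that $\pi_*K_n=\F_p[x_{n+1},x_{n+2},\ldots]$. The zeroth Postnikov truncation is a map of $MU$-modules $K_n\to H\F_p$. A class in $H^m(Z)$ \emph{lifts to $K_n$} if it comes from $K_n^m(Z)$. It then lifts to $K_{n'}$ for all $n'\ge n$.

\begin{lem}\label{lift_lem}
For fixed $n$, the classes that lift to $K_n$ include all first Chern classes and are closed under sums, pull-backs, external products and the Bockstein $\beta$. On a finite complex, every class lifts to $K_n$ for $n$ large.
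\end{lem}

\begin{proof}
Chern classes come from $MU$. Each factor of $K_n$ has a unital product \cite[\S3]{St99}, hence so does $K_n$. This product covers that of $H\F_p$, because a map $K_n\wedge K_n\to H\F_p$ is determined by its value on the unit. The module $K_n$ is the cofibre of $p$ on $K_n'=MU/(x_1,\ldots,x_n)$, which maps to $H\Z$. So the composite $K_n\to\Sigma K_n'\to\Sigma K_n$ covers $\beta$. The last assertion holds because the fibre of $K_n\to H\F_p$ is $(2n+1)$-connected.
\end{proof}

\begin{prop}\label{lift_prop}
Let $\Gamma$ be a finite group. An unramified class $w\in H^2(B\Gamma)$ lifts to $K_n$ for $n$ large.
\end{prop}

\begin{proof}
Let $V$ be a faithful representation of $\Gamma$ and let $X$ be a projective variety with function field $\C(V)^\Gamma$. Bogomolov's theorem \cite{Bo88} says that a class in $H^2(\Gamma,\C^\times)$ which vanishes on all abelian subgroups with two generators has image in $\Br(\C(V)^\Gamma)$ lying in $\Br(X)$. For an abelian group $A$ we have $H^2(A,\C^\times)=\Hom(\Lambda^2A,\C^\times)$, so the theorem applies to the image of $w$. By the Kummer sequence, there is $\bar w\in H^2(X)$ which agrees with $w$ in $H^2(\C(V)^\Gamma)=\Br(\C(V)^\Gamma)[p]$.

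Let $\PP=\PP(V\oplus\C)$. By equivariant resolution of singularities, there are a projective $\Gamma$-variety $Y$ and an equivariant birational morphism $\pi\colon Y\to\PP$ such that the rational map $\PP\dashrightarrow X$ becomes an invariant morphism $q\colon Y\to X$. The class $w-q^*\bar w\in H^2_\Gamma(Y)$ vanishes on a nonempty invariant open subset $Y^\circ$. The relative group $H^2_\Gamma(Y,Y^\circ)=H^2(Y,Y^\circ)^\Gamma$ is spanned by the classes of invariant divisors in $Y\smallsetminus Y^\circ$. Hence
\[
w=q^*\bar w+c_1(\mathcal L)\quad\text{in }H^2_\Gamma(Y)
\]
for an equivariant line bundle $\mathcal L$. By Lemma~\ref{lift_lem}, this class on the Borel construction of $Y$ lifts to $K_n$ for $n$ large.

The Pontryagin--Thom construction gives a Gysin map $\pi_*$ between the cohomology groups of the Borel constructions, with coefficients in any $MU$-module and natural in that module. For $H\F_p$ we have $\pi_*\pi^*=\mathrm{id}$, since $\pi$ has degree one. So the image of $w$ in $H^2_\Gamma(\PP)$ lifts to $K_n$. It remains to restrict to the fixed point $0\in V\subset\PP$.
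\end{proof}

For $u\in H^m(Z)$ and $\mu\in MU_m(Z)$, let $\langle u,\mu\rangle$ be the value of $u$ on the image of $\mu$ in $H_m(Z)$.

\begin{cor}\label{odd_cor}
There are a class $u\in H^5(B\Gamma_0^2)$ which lifts to $K_n$ for $n$ large, a variety $T$ with a $\Gamma_0^2$-torsor, and a class $\mu\in MU_5(T)$ with $\langle u|_T,\mu\rangle\ne0$.
\end{cor}

\begin{proof}
Put $u=w_0\times\beta w_0$. It lifts by Proposition~\ref{lift_prop} and Lemma~\ref{lift_lem}. The reduced group $\widetilde{MU}_2(B\Gamma_0)$ is isomorphic to $H_2(B\Gamma_0;\Z)$. As $p\lambda_0=0$, we can write $\lambda_0=\partial\nu$ with $\nu\in(MU/p)_3(B\Gamma_0)$, where $\partial\colon MU/p\to\Sigma MU$ is the boundary map. Let
\[
\mu=\partial(\nu\times\nu)\in MU_5(B\Gamma_0^2).
\]
Denote images in mod $p$ homology by a bar. Then $\beta\bar\nu=\bar\lambda_0$ and $\bar\mu=\bar\lambda_0\times\bar\nu-\bar\nu\times\bar\lambda_0$. Thus $\langle u,\mu\rangle=\pm\langle w_0,\lambda_0\rangle^2\ne0$. Finally, $\mu$ comes from an approximation $T=B_j$ of $B\Gamma_0^2$.
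\end{proof}

\begin{lem}\label{ghost_lem}
Let $Z_s$ be spaces and $m_s$ be integers, for $-1\le s\le n+1$. For $0\le s\le n+1$, let
\[
\theta_s\colon M^{m_s}(Z_s)\longrightarrow M^{m_{s-1}}(Z_{s-1})
\]
be a homomorphism natural in the $MU$-module $M$. Assume that $\theta_s=0$ for $M=\Sigma^cMU$ whenever $c\ge0$ and $c\equiv s\pmod2$. Then $\theta_0\circ\cdots\circ\theta_{n+1}=0$ for $M=K_n$.
\end{lem}

\begin{proof}
Each of the $n+1$ factors of $K_n$ has one cell in degree $0$ and one in a positive odd degree. Counting the odd cells in a product gives a filtration
\[
0=K^{(-1)}\to K^{(0)}\to\cdots\to K^{(n+1)}=K_n,
\]
in which $K^{(s)}/K^{(s-1)}$ is a finite sum of modules $\Sigma^cMU$ with $c\ge0$ and $c\equiv s\pmod 2$. So $\theta_s$ vanishes for $K^{(s)}/K^{(s-1)}$. By exactness, it sends a class coming from $K^{(s)}$ to a class coming from $K^{(s-1)}$. The lemma follows.
\end{proof}

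\section{Non-algebraic classes for finite groups}\label{sec:finite}

We first find bordism classes on arbitrarily small open subsets of $U^k$. Slant products with them will be the maps $\theta_s$ of Lemma~\ref{ghost_lem}. The main result of the section is Theorem~\ref{finite_theo}.

\medskip

\begin{lem}\label{generic_lem}
Let $X$ be a variety and let $y\in H^m(X)$ be nonzero on every nonempty open subset. Then there is $\lambda\in MU_m(X)$ with $\langle y,\lambda\rangle\ne0$.
\end{lem}

\begin{proof}
Let $\Sph$ be the sphere spectrum. Let $\mathcal D$ be the homotopy colimit of the Spanier--Whitehead duals of $X'_+$, over all nonempty open subsets $X'\subseteq X$. This spectrum is bounded below, and $H_{-j}(\mathcal D)=H^j(\C(X))$. By \eqref{norm_eq} this group is spanned by symbols. A symbol is the pull-back of the fundamental class along a map $X'\to(\C^\times)^j\to S^j$. Therefore the Hurewicz map $\pi_*\mathcal D\to H_*(\mathcal D)$ is onto.

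Choose a homogeneous basis of $H_*(\mathcal D)$ containing the image of $y$, and represent it by a map from a wedge of spheres to $\mathcal D$. This is a mod $p$ homology equivalence of spectra that are bounded below, so it becomes an equivalence after $p$-completion. Projection to the sphere indexed by $y$ gives a map $\mathcal D\to\Sigma^{-m}\Sph^\wedge_p$ which is nonzero on $y$ in homology. Its restriction to the dual of $X_+$ is an element of $\pi_m^{s}(X_+)\ot\Z_p$ that pairs nontrivially with $y$. Some element of $\pi_m^s(X_+)$ then does so too, and we take its image in $MU_m(X)$.
\end{proof}

\begin{theo}\label{finite_theo}
There are a Heisenberg group $\Gamma$ and a variety $Y$ with a $\Gamma$-torsor having the following property. For every $k\ge1$ there are $i\ge k$ and a class
\[
\alpha\in MU^{2i}\big(B(\Gamma\times\Gamma_1^k)\big)
\]
whose pull-back to $Y\times U'$ is nonzero for every nonempty open subset $U'\subseteq U^k$.
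\end{theo}

\begin{proof}
Suppose the theorem is false. For each pair $(\Gamma,Y)$ there is then a $k\ge 1$ such that each class of even degree at least $2k$ vanishes on some $Y\times U'$. The abelian group $\bigoplus_{i\ge k}MU^{2i}(Y\times U^k)$ is finitely generated, so one open subset serves for all classes. Thus for each $(\Gamma,Y)$ there are $k\ge1$ and a nonempty open subset $U'\subseteq U^k$ such that
\begin{equation}\label{vanish_eq}
MU^{2i}\big(B(\Gamma\times\Gamma_1^k)\big)\longrightarrow MU^{2i}(Y\times U')\quad\text{is zero for all }i\ge k.
\end{equation}

Take $u$, $T$ and $\mu$ from Corollary~\ref{odd_cor}. Fix $n$ such that both $u$ and $w_1$ lift to $K_n$. For $-1\le s\le n+1$ we construct a Heisenberg group $G_s$, a variety $Z_s$ with a $G_s$-torsor, and a class $y_s\in H^{m_s}(BG_s)$ which lifts to $K_n$, where $m_s\equiv s\pmod2$. We begin with
\[
G_{-1}=\Gamma_0^2,\qquad Z_{-1}=T,\qquad y_{-1}=u,\qquad m_{-1}=5.
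\]

Given the data for $s-1$, apply \eqref{vanish_eq} to $\Gamma=G_{s-1}\times\Gamma_0^2$ and $Y=Z_{s-1}\times T$. With the resulting $k$ and $U'$, put
\[
G_s=G_{s-1}\times\Gamma_0^2\times\Gamma_1^k,\qquad y_s=y_{s-1}\times u\times w_1^{\times k},\qquad m_s=m_{s-1}+5+2k.
\]
By Lemma~\ref{lift_lem}, the class $y_s$ lifts to the same module $K_n$, however large $k$ is. Let $Z_s$ be an approximation of $BG_s$ with a map
\[
f\colon Z_{s-1}\times T\times U'\longrightarrow Z_s
\]
as in Lemma~\ref{approx_lem}. By Proposition~\ref{Gamma1_prop} and Lemma~\ref{generic_lem}, there is $\lambda\in MU_{2k}(U')$ with $\langle w_1^{\times k}|_{U'},\lambda\rangle\ne0$. For an $MU$-module $M$, define $\theta_s$ as the composite
\[
M^{m_s}(Z_s)\overset{f^*}\longrightarrow M^{m_s}(Z_{s-1}\times T\times U')\longrightarrow M^{m_{s-1}}(Z_{s-1}),
\]
where the second map is the slant product with $\mu\times\lambda$. It is natural in $M$.

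Let $M=\Sigma^cMU$ with $c\ge0$ and $c\equiv s\pmod2$. The source of $\theta_s$ is then $MU^{m_s+c}(Z_s)$, and $m_s+c$ is even and at least $2k$. By Lemma~\ref{approx_lem}\eqref{image_item} and \eqref{vanish_eq}, the map $f^*$ is zero on this group. So Lemma~\ref{ghost_lem} applies. Since $y_{n+1}$ lifts to $K_n$, naturality gives
\[
\theta_0\circ\cdots\circ\theta_{n+1}\big(y_{n+1}|_{Z_{n+1}}\big)=0\quad\text{in }H^5(T).
\]
On the other hand, for $M=H\F_p$ we have
\[
\theta_s(y_s|_{Z_s})=\pm\langle u|_T,\mu\rangle\,\langle w_1^{\times k}|_{U'},\lambda\rangle\cdot y_{s-1}|_{Z_{s-1}}.
\]
Hence the same composite gives a nonzero multiple of the nonzero class $u|_T$. This is a contradiction.
\end{proof}

\begin{cor}\label{finite_cor}
In Theorem~\ref{finite_theo}, put $d=\dim Y$. The class $\alpha|_{Y\times U^k}$ is nonzero on the complement of every closed subset of codimension greater than $d$. For $k>d$, the Heisenberg group $G=\Gamma\times\Gamma_1^k$ is not $p$-algebraic, and neither of the maps \eqref{cl_eq} for $G$ is surjective in all degrees after tensoring with $\Z_{(p)}$.
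\end{cor}

\begin{proof}
A closed subset of $Y\times U^k$ of codimension greater than $d$ does not dominate $U^k$. Its complement therefore contains some $Y\times U'$, which proves the first assertion. For the same reason, an element of $\Alg(Y\times U^k)$ of degree $2i>2d$ vanishes on some $Y\times U'$.

The reduced integral cohomology of $BG$ is $p$-primary torsion and $i>0$. By the Atiyah--Hirzebruch filtration, $\alpha|_{Y\times U'}$ has $p$-power order, so it stays nonzero in $E^{2i}(Y\times U')$. Thus $\alpha|_{Y\times U^k}\notin\Alg(Y\times U^k)$ for $k>d$. We conclude by Lemma~\ref{criterion_lem}.
\end{proof}

\section{Passing to centralizers}\label{sec:central}

We prove that $p$-algebraicity passes from a reductive group to certain finite centralizers (Proposition~\ref{central_prop}). The tool is the double coset formula for the transfer, in which Euler classes remove all terms but one.

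\medskip

Let $R=E^*(pt)$ and let $A=(\mu_p)^d\subset(S^1)^d$, so that $E^*(B(S^1)^d)=R\lbr t\rbr$ with $t=(t_1,\ldots,t_d)$. For a graded $R$-module $M$ put
\[
M\lbr A\rbr=M\lbr t\rbr/\big([p](t_1),\ldots,[p](t_d)\big).
\]
Here $[p]$ is the $p$-series of the formal group law, and power series are taken in the graded sense.

Let $Z$ be a variety. The ring $R$ is coherent, so $E^*(Z)$ is a finitely presented $R$-module. The Gysin sequences and Lemma~\ref{flat_lem} give
\[
E^*(BA\times Z)=E^*(Z)\lbr A\rbr.
\]
In each degree this is a compact group, for the topology of coefficientwise $p$-adic convergence. The $\LL$-module $\Omega^*(Z)$ is generated in nonnegative degrees \cite[Thm.~1.2.14]{LM07}. Hence $\Alg(Z)$ is a finitely generated $R$-module, and both $\Alg(Z)$ and $E^{2*}(Z)/\Alg(Z)$ are finitely presented. By Lemma~\ref{flat_lem},
\[
\mathcal S=\Alg(Z)\lbr A\rbr
\]
is a subring of $E^{2*}(BA\times Z)$, with quotient module $\big(E^{2*}(Z)/\Alg(Z)\big)\lbr A\rbr$. It is compact in each degree, hence closed. We approximate $BA$ by the varieties $L_n=(\C^n\smallsetminus0)^d/A$.

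\begin{lem}\label{closed_lem}
If $y\in E^{2i}(BA\times Z)$ restricts to an element of $\Alg(L_n\times Z)$ for every $n$, then $y\in\mathcal S$.
\end{lem}

\begin{proof}
The variety $L_n\times Z$ is open in a vector bundle over $(\PP^{n-1})^d\times Z$. So $\Alg(L_n\times Z)$ is generated as an $\Alg(Z)$-algebra by $t_1,\ldots,t_d$. Thus $y\in\mathcal S+J_n$, where $J_n$ is the kernel of restriction to $L_n\times Z$. The $J_n$ are closed and decreasing. Their intersection is zero, because $\varprojlim^1$ vanishes on towers of finitely generated $\Z_p$-modules. By compactness, $\bigcap_n(\mathcal S+J_n)=\mathcal S$ in each degree.
\end{proof}

\begin{prop}\label{central_prop}
Let $G$ be a reductive group and let $A\subset G$ be an elementary abelian $p$-subgroup. Assume that the centralizer of $A$ is a finite group $H=A\times C$. If $G$ is $p$-algebraic, then so is $C$.
\end{prop}

\begin{proof}
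Let $Z$ be a variety with a $C$-torsor and let $\alpha\in E^{2i}(BC)$. We also view $\alpha$ as a class on $BH$. Let $\iota\colon E^*(BH)\to E^*(BA\times Z)$ be the pull-back. Euler classes are denoted by $e$.

\smallskip
\noindent{\bf 1.}
Choose a maximal compact subgroup $G_c\supseteq H$ of $G$, and let $\tr\colon E^*(BH)\to E^*(BG)$ be the Becker--Gottlieb transfer. The double coset formula (\cite[Thm.~II.11]{Fe79}, \cite[IV.6]{LMS}) has the form
\begin{equation}\label{coset_eq}
\res^G_H\tr(x)=x+\sum_{g\in\Sigma}n_g\tr_{H_g}^H(c_g^*x).
\end{equation}
Here $\Sigma$ is a finite subset of $G_c\smallsetminus H$, the $n_g$ are integers, $H_g=H\cap gHg^{-1}$, and $c_g\colon H_g\to H$ is given by $h\mapsto g^{-1}hg$. The first term has coefficient one because the normalizer of $H$ is finite, so that the trivial double coset is an orbit type component by itself.

For a homogeneous series $x=\sum_Jt^Jx_J\in E^{2*}(BH)\lbr t\rbr$ and a degree-preserving additive map $\psi\colon E^*(BH)\to E^*(BA\times Z')$, with $Z'$ a finite complex, write
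\[
\psi\{x\}=\sum_Jt^J\psi(x_J).
\]
If $\psi$ is a ring homomorphism, so is $x\mapsto\psi\{x\}$. As $G$ is $p$-algebraic, Lemma~\ref{closed_lem} shows that $\iota\res^G_H\tr(x_J)\in\mathcal S$ for all $J$. Since $\mathcal S$ is closed, \eqref{coset_eq} gives
\begin{equation}\label{sum_eq}
\iota\{x\}+\sum_{g\in\Sigma}n_g\,(\iota\tr_{H_g}^Hc_g^*)\{x\}\in\mathcal S.
\end{equation}

\smallskip
\noindent{\bf 2.}
Let $g\in\Sigma$ with $A\not\subseteq H_g$. Choose a nontrivial character of $AH_g/H_g$ and induce it from $AH_g$ to $H$. The resulting representation $\sigma_g$ has a nonzero $H_g$-fixed vector. It has no nonzero $A$-fixed vector, since $A$ is central in $H$. The class $e(\sigma_g)$ restricts to zero on $BH_g$, so it annihilates the image of $\tr_{H_g}^H$. Hence $\iota e(\sigma_g)$ annihilates the term of \eqref{sum_eq} indexed by $g$.

\smallskip
\noindent{\bf 3.}
Let $g\in\Sigma$ with $A\subseteq H_g$. Then $H_g=A\times C_g$ for a subgroup $C_g\subseteq C$, which defines a finite covering $\pi\colon Z_g\to Z$. Let $\iota_g\colon E^*(BH_g)\to E^*(BA\times Z_g)$ be the pull-back. We have
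\[
(\iota\tr_{H_g}^Hc_g^*)\{x\}=\pi_*\big((\iota_gc_g^*)\{x\}\big).
\]
Since $g\notin H$, there is $a\in A$ with $c_g(a)\ne a$. Choose an irreducible representation $\rho$ of $H$ with $\rho(c_g(a))\ne\rho(a)$. The central subgroup $A$ acts on $\rho$ through a single character, and $\rho\circ c_g|_A$ contains a different character $\chi$. Extend $\chi$ to $(S^1)^d$ and put
\[
f_g=e(\chi^{-1}\boxtimes\rho)\in E^{2*}\big(B(S^1)^d\times BH\big)=E^{2*}(BH)\lbr t\rbr.
\]
We also regard $\chi$ as a character of $H$ trivial on $C$. Then $\iota\{f_g\}=\iota e(\chi^{-1}\ot\rho)$, and $\chi^{-1}\ot\rho$ has no nonzero $A$-fixed vector. On the other hand, $(\iota_gc_g^*)\{f_g\}$ is the Euler class of $\chi^{-1}\ot(\rho\circ c_g)$. The $A$-fixed part of this representation is a nonzero representation of $C_g$. So this Euler class is a multiple of a class of positive degree on $Z_g$, and is nilpotent. Consequently the term of \eqref{sum_eq} indexed by $g$ vanishes when $x$ is divisible by a high power of $f_g$.

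\smallskip
\noindent{\bf 4.}
Take for $x$ the product of $\alpha$ with high powers of all the $f_g$ of step~3, and multiply \eqref{sum_eq} by all the $\iota e(\sigma_g)$ of step~2. Euler classes of representations lie in $\mathcal S$ by Lemma~\ref{closed_lem}. We obtain
\[
\iota e(\sigma)\cdot\alpha|_Z\in\mathcal S
\]
for a representation $\sigma$ of $H$ with $\sigma^A=0$. Put $e_0=e(\sigma|_A)\in R\lbr A\rbr$. The difference $\iota e(\sigma)-e_0$ lies in $\mathcal S$ and vanishes on $BA\times pt$. It is nilpotent, since $Z$ is connected and finite-dimensional. Hence $e_0^m\in\iota e(\sigma)\,\mathcal S$ for some $m$, and $e_0^m\cdot\alpha|_Z$ is zero in $\big(E^{2*}(Z)/\Alg(Z)\big)\lbr A\rbr$. The image of $e_0$ in $\F_p[t]$ is a product of nonzero linear forms. By Corollary~\ref{nonzero_cor}, $\alpha|_Z\in\Alg(Z)$.
\end{proof}

\section{Semisimple groups}\label{sec:semisimple}

It remains to place an arbitrary Heisenberg group in a centralizer of the kind just considered. This completes the proof of the main theorem.

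\medskip

\begin{lem}\label{realize_lem}
Let $\Gamma=\Gamma(P,Q,N)$ be a Heisenberg group. There are a central quotient $G$ of some $(SL_p)^r$ and an elementary abelian $p$-subgroup $A\subset G$ whose centralizer is $A\times\Gamma\times D$, with $D$ a finite abelian group.
\end{lem}

\begin{proof}
\noindent{\bf 1.}
Let $I=\F_p^2\oplus P^\vee$ and let $P'\subseteq\F_p^I$ be the space of affine-linear functions on $I$. Then $P'=P_0\oplus P$, where $P_0$ is spanned by $1$ and the two coordinates of $\F_p^2$. Define $J=\F_p^2\oplus Q^\vee$ and $Q'=Q_0\oplus Q$ in the same way. Using $\zeta$, identify the centre of $(SL_p)^{I\times J}$ with the space of functions $\F_p^{I\times J}=\F_p^I\ot\F_p^J$. Put
\[
\Delta=P_0\ot Q'+P'\ot Q_0+N\subseteq P'\ot Q',\qquad G=(SL_p)^{I\times J}/\Delta.
\]
Note that $\Delta\cap(P\ot Q)=N$.

\smallskip
\noindent{\bf 2.}
Choose $X,Y\in SL_p$ with $XYX^{-1}Y^{-1}=\zeta$ and $X^p=Y^p=(-1)^{p-1}$. For odd $p$ these are the usual diagonal and cyclic permutation matrices, and for $p=2$ they generate the quaternion group. Their images generate a subgroup $(\Z/p)^2$ of $PGL_p$ which is its own centralizer. For $a\in\F_p^{I\times J}$, let $X^a\in G$ be the element with components $X^{a(i,j)}$, with exponents taken in $\{0,\ldots,p-1\}$. Define $Y^b$ likewise. The commutator of $X^a$ and $Y^b$ is the central element given by the pointwise product $ab$.

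For $a\in P'$, the elements $X^{a\ot1}$ commute and have trivial $p$-th power in $G$. For $p=2$ this holds because $a\ot1\in\Delta$. Choosing a basis of $P'$, we obtain a homomorphism $\mathbf x\colon P'\to G$ with $\mathbf x(a)\equiv X^{a\ot1}$ modulo the centre. Similarly we obtain $\mathbf y\colon Q'\to G$ with $\mathbf y(b)\equiv Y^{1\ot b}$. Let $H$ be the subgroup generated by their images and the centre. Each element of $H$ is uniquely of the form $\mathbf y(b)\mathbf x(a)c$ with $c$ central, and
\[
\mathbf y(b)\mathbf x(a)\cdot\mathbf y(b')\mathbf x(a')=\mathbf y(b+b')\,\mathbf x(a+a')\cdot(a\ot b').
\]
It follows that $H=A\times\Gamma\times D$, where $A=\mathbf x(P_0)\mathbf y(Q_0)\simeq(\Z/p)^6$ and $D$ is a complement of $(P\ot Q)/N$ in the centre of $G$.

\smallskip
\noindent{\bf 3.}
Let $g$ centralize $A$. As it commutes with $\mathbf x(1)$ and $\mathbf y(1)$, we have $g\equiv X^aY^b$ modulo the centre, for some $a,b\in\F_p^{I\times J}$. As it commutes with $\mathbf y(Q_0)$, we have $a\cdot(1\ot\eta)\in P'\ot Q'$ for all $\eta\in Q_0$.

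Fix $i\in I$ and put $h=a(i,-)$. Let $\eta_1,\eta_2\in Q_0$ be the two coordinates. The functions $h$, $h\eta_1$ and $h\eta_2$ on $J$ are affine-linear. If $h_0$ is the linear part of $h$, taking second differences gives
\[
h_0(j)\eta_l(j')+h_0(j')\eta_l(j)=0\qquad(j,j'\in J,\ l=1,2).
\]
So $h_0$ vanishes on $\ker\eta_1$ and on $\ker\eta_2$, which together span $J$. Thus $h$ is constant. Since $a\in P'\ot Q'$, we conclude that $a\in P'\ot1$. By symmetry $b\in1\ot Q'$, and $g\in H$.
\end{proof}

\begin{theo}\label{main_theo}
For every prime $p$ there is a connected semisimple complex group $G=(SL_p)^r/\Delta$, with $\Delta$ central, which is not $p$-algebraic. In particular, neither
\[
\Omega^*(BG)\to MU^{2*}(BG)\quad\text{nor}\quad CH^*(BG)\to\big(MU^*(BG)\ot_\LL\Z\big)^{2*}
\]
is surjective, even after tensoring with $\Z_{(p)}$.
\end{theo}

\begin{proof}
By Corollary~\ref{finite_cor}, some Heisenberg group $\Gamma$ is not $p$-algebraic. Let $G$ be the group attached to it by Lemma~\ref{realize_lem}. If $G$ were $p$-algebraic, then so would be $\Gamma\times D$ by Proposition~\ref{central_prop}, and hence $\Gamma$ by Remark~\ref{retract_rem}. The last assertion follows from Lemma~\ref{criterion_lem}.
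\end{proof}

\begin{rem}\label{limits_rem}
The proof leaves three points open. First, we do not expect $MU^*(BG)_{(p)}$ to be even for our groups, so we make no claim about Totaro's conjecture under that hypothesis. Second, we do not know whether the classes can be chosen so that their images in $H^*(BG;\Z)$ are still non-algebraic. Third, the argument uses compactness in Proposition~\ref{Gamma1_prop} and contradiction in Theorem~\ref{finite_theo}, and we have not extracted a bound on the size of $G$ or on the degree of the class.
\end{rem}

\section{Appendix}

We keep the notation $R=\Z_p[x_1,x_2,\ldots]$ and $M\lbr A\rbr$ of section~\ref{sec:central}. The next lemma is a form of Landweber's flatness theorem \cite{La70}; we include the short proof.

\begin{lem}\label{flat_lem}
The functor $M\mapsto M\lbr A\rbr$ is exact on finitely presented graded $R$-modules. If $A=A'\times\mu_p$, then $[p](t_d)$ acts injectively on $M\lbr A'\rbr\lbr t_d\rbr$ for every such module $M$.
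\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. The module $M$ is extended from a noetherian subring $R_0=\Z_p[x_1,\ldots,x_m]$. It therefore has a finite filtration whose quotients are shifts of domains $D=R/\mathfrak pR$, with $\mathfrak p$ a homogeneous prime of $R_0$. Each $D$ maps onto $\F_p[x_{m+1},x_{m+2},\ldots]$. Modulo decomposables, the coefficient of $t^{p^n}$ in $[p](t)$ is a $p$-adic unit times $x_{p^n-1}$. So $[p](t)$ is nonzero over $D$.

Let $c\in D$ be its first nonzero coefficient. By exactness for $A'$, the element $c$ acts injectively on $D\lbr A'\rbr$. Hence $[p](t_d)$ acts injectively on $D\lbr A'\rbr\lbr t_d\rbr$. The functor $M\mapsto M\lbr A'\rbr\lbr t_d\rbr$ is exact, so the filtration gives the second assertion. The first follows by the snake lemma.
\end{proof}

\begin{cor}\label{nonzero_cor}
Let $M$ be a finitely presented graded $R$-module and let $y\in M$ be homogeneous and nonzero. If $f\in R\lbr A\rbr$ has nonzero image in $\F_p[t]$, then $fy\ne0$ in $M\lbr A\rbr$.
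\end{cor}

\begin{proof}
By coherence and Lemma~\ref{flat_lem}, we may replace $M$ by $Ry$. So assume that $M=R/\mathfrak a$ and $y=1$. The proper homogeneous ideal $\mathfrak a$ lies in $(p,x_1,x_2,\ldots)$. Hence $R\lbr A\rbr\to\F_p[t]$ factors through $M\lbr A\rbr$.
\end{proof}

\begin{thebibliography}{EKMM}

\bibitem[AEJ]{AEJ}
J.~K.~Arason, R.~Elman and B.~Jacob,
\textit{Rigid elements, valuations, and realization of Witt rings},
J. Algebra 110:449--467, 1987.

\bibitem[AH62]{AH62}
M.~F.~Atiyah and F.~Hirzebruch,
\textit{Analytic cycles on complex manifolds},
Topology 1:25--45, 1962.

\bibitem[BO20]{BO20}
O.~Benoist and J.~C.~Ottem,
\textit{Failure of the integral Hodge conjecture for threefolds of Kodaira dimension zero},
Comment. Math. Helv. 95:27--35, 2020.

\bibitem[BE96]{BE96}
S.~Bloch and H.~Esnault,
\textit{The coniveau filtration and non-divisibility for algebraic cycles},
Math. Ann. 304:303--314, 1996.

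\bibitem[BK86]{BK86}
S.~Bloch and K.~Kato,
\textit{$p$-adic \'etale cohomology},
Publ. Math. IH\'ES 63:107--152, 1986.

\bibitem[Bo88]{Bo88}
F.~Bogomolov,
\textit{The Brauer group of quotient spaces by linear group actions},
Math. USSR-Izv. 30:455--485, 1988.

\bibitem[BT17]{BT17}
F.~Bogomolov and Yu.~Tschinkel,
\textit{Universal spaces for unramified Galois cohomology},
in Brauer groups and obstruction problems, Progr. Math. 320, Birkh\"auser, 2017.

\bibitem[CZZ]{CZZ}
B.~Calm\`es, K.~Zainoulline and C.~Zhong,
\textit{A coproduct structure on the formal affine Demazure algebra},
Math. Z. 282:1191--1218, 2016.

\bibitem[CZZ2]{CZZ2}
\bysame,
\textit{Equivariant oriented cohomology of flag varieties},
Doc. Math., Extra volume Merkurjev, 113--144, 2015.

\bibitem[Ch98]{Ch98}
J.~D.~Christensen,
\textit{Ideals in triangulated categories: phantoms, ghosts and skeleta},
Adv. Math. 136:284--339, 1998.

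\bibitem[CT19]{CT19}
J.-L.~Colliot-Th\'el\`ene,
\textit{Cohomologie non ramifi\'ee dans le produit avec une courbe elliptique},
Manuscripta Math. 160:561--565, 2019.

\bibitem[De09]{De09}
D.~Deshpande,
\textit{Algebraic cobordism of classifying spaces},
arXiv:0907.4437, 2009.

\bibitem[EKMM]{EKMM}
A.~D.~Elmendorf, I.~Kriz, M.~A.~Mandell and J.~P.~May,
\textit{Rings, modules, and algebras in stable homotopy theory},
Math. Surveys Monogr. 47, Amer. Math. Soc., 1997.

\bibitem[FKW]{FKW}
B.~Farb, M.~Kisin and J.~Wolfson,
\textit{Essential dimension via prismatic cohomology},
Duke Math. J. 173, 2024.

\bibitem[Fe79]{Fe79}
M.~Feshbach,
\textit{The transfer and compact Lie groups},
Trans. Amer. Math. Soc. 251:139--169, 1979.

\bibitem[Ga68]{Ga68}
T.~Ganea,
\textit{Homologie et extensions centrales de groupes},
C. R. Acad. Sci. Paris S\'er. A 266:556--558, 1968.

\bibitem[HKR]{HKR}
M.~J.~Hopkins, N.~J.~Kuhn and D.~C.~Ravenel,
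\textit{Generalized group characters and complex oriented cohomology theories},
J. Amer. Math. Soc. 13:553--594, 2000.

\bibitem[Ka17]{Ka17}
M.~Kameko,
\textit{Non-torsion non-algebraic classes in the Brown--Peterson tower},
arXiv:1709.00532, 2017.

\bibitem[KiKr]{KiKr}
V.~Kiritchenko and A.~Krishna,
\textit{Equivariant cobordism of flag varieties and of symmetric varieties},
Transform. Groups 18:391--413, 2013.

\bibitem[Kr12]{Kr12}
A.~Krishna,
\textit{Equivariant cobordism of schemes},
Doc. Math. 17:95--134, 2012.

\bibitem[Kz97]{Kz97}
I.~Kriz,
\textit{Morava $K$-theory of classifying spaces: some calculations},
Topology 36:1247--1273, 1997.

\bibitem[La70]{La70}
P.~S.~Landweber,
\textit{Coherence, flatness and cobordism of classifying spaces},
in Proc. Advanced Study Institute on Algebraic Topology, Aarhus, 1970, 256--269.

\bibitem[LM07]{LM07}
M.~Levine and F.~Morel,
\textit{Algebraic cobordism},
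Springer Monographs in Mathematics, Springer, 2007.

\bibitem[LMS]{LMS}
L.~G.~Lewis, J.~P.~May and M.~Steinberger,
\textit{Equivariant stable homotopy theory},
Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[PY15]{PY15}
A.~Pirutka and N.~Yagita,
\textit{Note on the counterexamples for the integral Tate conjecture over finite fields},
Doc. Math., Extra volume Merkurjev, 501--511, 2015.

\bibitem[Qu19]{Qu19}
G.~Quick,
\textit{Examples of non-algebraic classes in the Brown--Peterson tower},
Math. Z. 293:25--37, 2019.

\bibitem[Sa84]{Sa84}
D.~J.~Saltman,
\textit{Noether's problem over an algebraically closed field},
Invent. Math. 77:71--84, 1984.

\bibitem[SV05]{SV05}
C.~Soul\'e and C.~Voisin,
\textit{Torsion cohomology classes and algebraic cycles on complex projective manifolds},
Adv. Math. 198:107--127, 2005.

\bibitem[St99]{St99}
N.~P.~Strickland,
\textit{Products on $MU$-modules},
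Trans. Amer. Math. Soc. 351:2569--2606, 1999.

\bibitem[Tp17]{Tp17}
A.~Topaz,
\textit{Commuting-liftable subgroups of Galois groups II},
J. Reine Angew. Math. 730:65--133, 2017.

\bibitem[To97]{To97}
B.~Totaro,
\textit{Torsion algebraic cycles and complex cobordism},
J. Amer. Math. Soc. 10:467--493, 1997.

\bibitem[To99]{To99}
\bysame,
\textit{The Chow ring of a classifying space},
in Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math. 67, Amer. Math. Soc., 1999, 249--281.

\bibitem[To16]{To16}
\bysame,
\textit{The motive of a classifying space},
Geom. Topol. 20:2079--2133, 2016.

\bibitem[Vo11]{Vo11}
V.~Voevodsky,
\textit{On motivic cohomology with $\Z/l$-coefficients},
Ann. of Math. 174:401--438, 2011.

\bibitem[Ya05]{Ya05}
N.~Yagita,
\textit{Applications of Atiyah--Hirzebruch spectral sequences for motivic cobordism},
Proc. London Math. Soc. 90:783--816, 2005.

\bibitem[Ya19]{Ya19}
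\bysame,
\textit{Notes on Chow rings of $G/B$ and $BG$},
arXiv:1910.14541, 2019.

\end{thebibliography}
\end{document}
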